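# Horizontal 1/2-harmonic maps: a counterexample to the regularity theorem, and an elementary proof of a corrected version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Lio and Rivière stated that every horizontal 1/2-harmonic map on the line is Hölder continuous with every exponent below 1. We show that this is false: for a smooth line field, a solution can be bounded, have arbitrarily small energy, and be discontinuous everywhere. We then prove the stated conclusion under either of two additional hypotheses. The first is also necessary. The second covers half-harmonic maps into closed $C^2$ manifolds. The proofs use no commutator estimates, Coulomb gauges, Hardy–BMO duality or Lorentz spaces.

## 1. Introduction

Let $P$ be a $C^1$ field of orthogonal projections on $\mathbb R^m$. Put $Q=I-P$ and $\Lambda=(-\Delta)^{1/2}$. Following [1, Definition 1.1], a map $u\in H^{1/2}(\mathbb R;\mathbb R^m)$ is *horizontal 1/2-harmonic* if

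$$
Q(u)\,u'=0,\qquad P(u)\,\Lambda u=0\qquad\text{in }\mathcal D'(\mathbb R). \tag{1}
$$

The main theorem of [1] is the following.

> **Claim** ([1, Theorem 1.1]). Every solution of (1) belongs to $C^{0,\delta}$ for all $\delta<1$.

The exponent $-1/2$ printed in that theorem is a misprint for $1/2$, as the definition, the proof and the restatement in [2, Theorem 1.1] show. The restatement also assumes that $P$ has bounded derivative.

### Previous results

The known core of the Claim concerns half-harmonic maps into a closed manifold, with $P$ the tangent projection.

- Da Lio and Rivière treated spheres [3] and closed $C^2$ manifolds [4], using three-term commutators and, in [4], a nonlocal gauge. See also [5].
- Another route treats the harmonic extension as a free boundary harmonic map, reflects it, and applies the methods of interior regularity theory [6, 7, 8].
- The simplest direct proof I know for general targets is due to Mazowiecka and Schikorra [9]. It uses a gauge obtained by minimization, a fractional div–curl estimate in the Hardy space, and commutator estimates in Lorentz spaces.

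For general $P$, I know of no argument other than that of [1], and of no earlier counterexample.

### What is new

**The Claim cannot be proved at full strength, because it is false.**

**Theorem A.**

1. *On $\mathbb R^2$, let $P(a,b)$ be the projection onto $(\sin b,\cos b)$. Then (1) has solutions of arbitrarily small $H^{1/2}(\mathbb R)$ norm that are essentially unbounded on every interval.*
2. *There is a smooth line field on $\mathbb R^3$, with all derivatives bounded, for which (1) has bounded solutions of arbitrarily small $H^{1/2}(\mathbb R)$ norm such that no representative is continuous at any point.*

One explicit counterexample, for the line field in part 1 and with $\mathbb R^2=\mathbb C$, is

$$
u(x)=\log\Big(1+\pi\mathbf 1_{(0,1)}(x)-i\log\Big|\frac{x-1}{x}\Big|\Big). \tag{2}
$$

The next theorem identifies the solutions for which the Claim holds locally. Let $v$ be the conjugate function of $u$, that is, its Hilbert transform up to an additive constant.

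**Theorem B.** *Let $P$ be a locally Lipschitz field of symmetric matrices on $\mathbb R^m$, for instance a $C^1$ field of orthogonal projections. Let $u\in\dot H^{1/2}(\mathbb R;\mathbb R^m)$. Suppose that $u$ and $v$ are continuous at $x_0$ and that (1) holds near $x_0$. Then there is a neighbourhood of $x_0$ on which $u\in C^{0,\delta}$ for all $\delta<1$.*

The hypothesis is necessary: by Privalov's theorem, if $u$ is Hölder continuous near $x_0$, then so is $v$. I do not know whether continuity of $u$ alone suffices.

The last theorem assumes no continuity.

**Theorem C.** *Let $K\subset\mathbb R^m$ be closed. Let $P(a)$, $a\in K$, be orthogonal projections satisfying*

$$
|P(a)-P(b)|\le L|a-b|,\qquad |Q(a)(b-a)|\le L|a-b|^2\qquad(a,b\in K). \tag{3}
$$

*If $u\in\dot H^{1/2}(\mathbb R;K)$ and $P(u)\Lambda u=0$, then for every $\delta\in(0,1)$,*

$$
|u(s)-u(t)|\le C_\delta|s-t|^\delta\qquad(s,t\in\mathbb R).
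$$

By Taylor's formula, the tangent projections of a closed $C^2$ or $C^{1,1}$ submanifold satisfy (3). So Theorem C contains the regularity theorem for half-harmonic maps of [4]. Its main novelty is the proof, in which the gauge solves a linear ODE and all error terms are estimated by their absolute values.

Nothing below relies on results from [1–9]. The two-dimensional result [1, Theorem 2.1] is not affected by Theorem A.

### Sources of ideas

The $\log\log$ singularity and its bounded, oscillating version go back to Frehse [10]. Unbounded free boundary minimal surfaces of finite area are classical; see the examples of Courant and Cheung in [11]. A related phenomenon is the failure of Wente's inequality for Neumann data [12, 13].

Moving frames in regularity theory are due to Hélein [14]. Our frame is obtained by parallel transport in the extension variable, in the manner of Kato [15]. It is an analogue of Tao's caloric gauge [16]. The quadratic inequality in (3) is also used in [9].

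## 2. Conventions

Write $z=x+iy$ for points of the upper half-plane $\mathbb H$. The space $\dot H^{1/2}$ consists of the functions with

$$
[u]^2=\iint\frac{|u(s)-u(t)|^2}{|s-t|^2}\,ds\,dt<\infty,
$$

and $H^{1/2}=\dot H^{1/2}\cap L^2$. The Poisson extension of $u$ is

$$
U(z)=\int u(t)k_z(t)\,dt,\qquad k_z(t)=\frac{y}{\pi|t-z|^2}.
$$

The kernel satisfies $|\nabla_zk_z|=k_z/y$.

We use standard trace theory. The Poisson extensions of $\dot H^{1/2}$ functions are exactly the harmonic functions with finite Dirichlet integral, and $[u]^2=2\pi\int_{\mathbb H}|\nabla U|^2$. If $\Phi\in W^{1,2}(\mathbb H;\mathbb R^m)$ has trace $\phi$, then

$$
\begin{aligned}
\langle u',\phi\rangle&=\lim_{y\downarrow0}\int U_x\cdot\Phi\,dx,\\
\langle\Lambda u,\phi\rangle&=-\lim_{y\downarrow0}\int U_y\cdot\Phi\,dx=\int_{\mathbb H}\nabla U\cdot\nabla\Phi .
\end{aligned} \tag{4}
$$

Indeed, $U_x(\cdot,y)\to u'$ and $-U_y(\cdot,y)\to\Lambda u$ in $H^{-1/2}$, while $\Phi(\cdot,y)\to\phi$ in $H^{1/2}$.

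As in [1], the products in (1) are defined by duality. Thus (1) means

$$
\langle u',Q(u)\varphi\rangle=\langle\Lambda u,P(u)\varphi\rangle=0\qquad(\varphi\in C_c^\infty).
$$

Wherever we use these equations, $P(u)$ is locally in the algebra $H^{1/2}\cap L^\infty$. They then extend to all compactly supported $\varphi\in H^{1/2}\cap L^\infty$. To see this, take mollifications $\varphi_n$ of $\varphi$. The products $P(u)\varphi_n$ are bounded in $H^{1/2}$ and converge in $L^2$, so they converge weakly in $H^{1/2}$.

For bounded Lipschitz $P$, formula (4) shows that (1) is equivalent to

$$
\big(Q(U)U_x\big)(\cdot,y)\to0,\quad \big(P(U)U_y\big)(\cdot,y)\to0\qquad\text{in }\mathcal D'(\mathbb R)\text{ as }y\downarrow0. \tag{5}
$$

## 3. Proof of Theorem A

Identify $\mathbb R^2$ with $\mathbb C$. The line field of part 1 is spanned at $a+ib$ by $\tau=ie^{-ib}$, and $n=e^{-ib}$ is a unit normal.

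On $\mathbb H$ put

$$
\ell(z)=\int_0^1\frac{dt}{t-z}=\log\frac{z-1}{z}.
$$

Then

$$
0<\operatorname{Im}\ell<\pi,\qquad |\operatorname{Re}\ell|\le\log(1+1/y),\qquad \sup_{y>0}\|\ell(\cdot+iy)\|_{L^2}<\infty. \tag{6}
$$

Let $(q_j)$ enumerate $\sqrt2\,\mathbb Q$. The points $q_j$ and $q_j+1$ are all distinct. Choose $c_j>0$ with $\sum c_j=\varepsilon$, and define

$$
G(z)=1-i\sum_jc_j\,\ell(z-q_j),\qquad U=\log G .
$$

By (6), the series converges locally uniformly and $\operatorname{Re}G\ge1$. So the principal logarithm $U$ is holomorphic, and $|\operatorname{Im}U|<\pi/2$.

**Step 1: the trace $u$ of $U$ is small in $H^{1/2}$.** First replace the series by a finite partial sum, and put

$$
h=\operatorname{Im}G=\sum_j c_j\big(\log|z-q_j|-\log|z-q_j-1|\big).
$$

Then

$$
|U'|^2=\frac{|G'|^2}{|G|^2}\le\frac{|\nabla h|^2}{1+h^2}=\nabla h\cdot\nabla\arctan h .
$$

Apply Green's formula on a large half-disc with small half-discs around the singular points removed. The function $h$ is harmonic, $h_y=0$ on the remaining part of the real axis, and $|\nabla h|=O(|z|^{-2})$ at infinity. On the semicircle around $q_j$ or $q_j+1$, the integral of $|\partial_\nu h|$ tends to $\pi c_j$. Since $|\arctan h|\le\pi/2$, we obtain

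$$
\int_{\mathbb H}|U'|^2\le\pi^2\varepsilon .
$$

Fatou's lemma gives the same bound for the full series.

Since $\operatorname{Re}G\ge1$, we also have $|U|\le|G-1|$. Hence $\|U(\cdot+iy)\|_{L^2}\le C\varepsilon$ by (6). Therefore $U$ is the Poisson extension of a map $u$ with $\|u\|_{H^{1/2}}\le C(\varepsilon+\sqrt\varepsilon)$.

**Step 2: $u$ is unbounded on every interval.** Fix $q\in\{q_j,q_j+1\}$ and $s\in\mathbb R$. We claim that

$$
\lim_{y\downarrow0}\frac{|G(q+ys+iy)|}{\log(1/y)}=c_j. \tag{7}
$$

Indeed, $\ell(q+ys+iy-q_k)/\log(1/y)$ tends to $\pm1$ if $k=j$, and to $0$ otherwise. By (6), these quotients are bounded uniformly in $k$ and $y<1/2$. Dominated convergence gives (7).

In particular, $\operatorname{Re}U(q_j+iy)\to\infty$. This is impossible if $u$ is essentially bounded near $q_j$, and the $q_j$ are dense.

**Step 3: $u$ solves (1) on the whole line.** At the point $U(z)$ we have $n=|G|/G$ and $\tau=in$. Hence

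$$
U_x=\frac{G'}{|G|}\,n,\qquad U_y=\frac{G'}{|G|}\,\tau,
$$

and so

$$
|Q(U)U_x|=|P(U)U_y|=\frac{|\operatorname{Re}G'|}{|G|}.
$$

Moreover,

$$
\operatorname{Re}G'=\sum_jc_j\Big(\frac{y}{|z-q_j|^2}-\frac{y}{|z-q_j-1|^2}\Big).
$$

Substituting $x=q+ys$ in each term gives

$$
\int_{\mathbb R}\frac{|\operatorname{Re}G'|}{|G|}\,dx\le\sum_jc_j\sum_{q\in\{q_j,q_j+1\}}\int_{\mathbb R}\frac{ds}{(1+s^2)\,|G(q+ys+iy)|}. \tag{8}
$$

The right side tends to $0$ as $y\downarrow0$, by (7), the bound $|G|\ge1$ and dominated convergence. Thus (5) holds, even in $L^1(\mathbb R)$. In particular, neither equation has a term concentrated at the singular points. This proves part 1.

**Step 4: a bounded example.** Put $Z=e^{iU}$. Since $e^{\pi/2}<5$,

$$
1/5<|Z|<5,\qquad |Z-1|\le5|U|,\qquad |\nabla Z|\le5|\nabla U|.
$$

The conformal map $a+ib\mapsto w=e^{i(a+ib)}$ sends the line spanned by $\tau$ to the line spanned by $\frac{w}{|w|}e^{i\log|w|}$.

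Choose $\psi\in C_c^\infty(0,\infty)$ equal to $\pi/2$ on $[1/5,5]$. At $(w,t)\in\mathbb C\times\mathbb R$, let $P$ be the projection onto the unit vector

$$
\Big(\sin\psi(|w|)\,\frac{w}{|w|}e^{i\log|w|},\ \cos\psi(|w|)\Big).
$$

This field equals $(0,1)$ for small and for large $|w|$. It is smooth and has bounded derivatives of all orders.

For the harmonic map $(Z,0)$, both expressions in (5) have length $|Z|\,|\operatorname{Re}G'|/|G|$. By (8), its trace solves (1). Translating the map and the field by $(-1,0)$ makes the trace small in $H^{1/2}(\mathbb R)$.

Along each vertical segment ending at a point $q_j$, the continuous argument $\log|G|$ of $Z$ tends to infinity. So $Z$ oscillates by at least $2/5$ in every neighbourhood of every real point. But the Poisson extension of a function continuous at $x_0$ has a limit at $x_0$. This proves part 2. ∎

**Remark 1.** The same proof with the single term $q_1=0$, $c_1=1$ gives (2). There $U$ maps $\mathbb H$ conformally onto the unbounded region of finite area

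$$
\{a+ib:\ 1<e^a\cos b<1+\pi,\ |b|<\pi/2\}.
$$

Its two boundary curves are leaves of the line field. They approach each other at infinity, so the second inequality in (3) fails.

Near $0$ this example has $|\Lambda u|\sim(|x|\log(1/|x|))^{-1}$. Hence the bound $\|\Lambda u\|_{L^1}\le C[u]^2$, left open in [2], also fails for weak solutions of (1).

**Remark 2.** In [1], the Claim is deduced from the last theorem of Section 3.3. That theorem asserts that if a projection field $p(x)$ has small seminorm $[p]$, then

$$
\big(p+(I-p)\mathcal R\big)f=0
$$

has no nonzero solution $f\in H^{-1/2}(\mathbb R)$. Here $\mathcal R$ is the Hilbert transform up to sign. This assertion fails for $p=P(u)$ and $f=\Lambda u$ with $u$ as above, because $\mathcal Rf=\pm u'$ and $[p]\le C\sqrt\varepsilon$.

## 4. A decay lemma

From now on $u$ is $\mathbb R^m$-valued. Let $V$ be a harmonic conjugate of $U$, with trace $v$. Put

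$$
F=(U+iV)'=U_x-iU_y .
$$

This is a holomorphic map into $\mathbb C^m$ with $|F|=|\nabla U|=|\nabla V|$.

For $x\in\mathbb R$, let $B_r(x)$ be the disc of radius $r$ about $x$, and let $B_r^+(x)=B_r(x)\cap\mathbb H$. Define

$$
\mu(x,r)=\frac1r\int_{B_r^+(x)}|F|.
$$

The Cauchy–Schwarz inequality and the mean value property give

$$
\mu(x,r)\le C\|F\|_{L^2(B_r^+(x))},\qquad y|F(x+iy)|\le C\mu(x,2y). \tag{9}
$$

So a bound $\mu(x,r)\le Cr^\delta$, uniform for $x$ in an interval, gives $|F|\le Cy^{\delta-1}$ above that interval. Integration along vertical and horizontal segments then shows that $U$ and $V$ are $C^{0,\delta}$ there, up to the boundary.

**Lemma.** *Let $W:B_r^+\to\mathbb C^m$ be locally Lipschitz, with $W$ and $\bar\partial W$ integrable. Suppose that*

$$
\lim_{y\downarrow0}\int\zeta(x,y)\operatorname{Im}W(x,y)\,dx=0\qquad\text{for all }\zeta\in C_c^\infty(B_r). \tag{10}
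$$

*Then, for $0<\theta\le1$,*

$$
\frac1{\theta r}\int_{B_{\theta r}^+}|W|\le\frac\theta r\int_{B_r^+}|W|+4\int_{B_r^+}|\bar\partial W|.
$$

*Proof.* Extend $W$ to $B_r$ by $W(\bar z)=\overline{W(z)}$. Integrating by parts against $\zeta$ on $\{|y|>t\}$ produces a constant multiple of the boundary term

$$
2i\int\zeta(x,t)\operatorname{Im}W(x,t)\,dx+\int\big(\zeta(x,t)-\zeta(x,-t)\big)\overline{W(x,t)}\,dx .
$$

The first integral tends to $0$ by (10). The second is bounded by $Ct\int|W(x,t)|\,dx$, which tends to $0$ along a sequence $t\downarrow0$. So the distribution $f=\bar\partial W$ is an integrable function on $B_r$, and $|f|$ is even in $y$.

Put $J=\frac1{\pi z}*(\mathbf 1_{B_r}f)$. Then $W-J$ is holomorphic on $B_r$. Fubini's theorem gives $\int_{B_s}|J|\le2s\|f\|_1$ for every $s$. Since $|W-J|$ is subharmonic,

$$
\int_{B_{\theta r}}|W|\le2\theta r\|f\|_1+\theta^2\int_{B_r}|W-J|\le4\theta r\|f\|_1+\theta^2\int_{B_r}|W|.
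$$

Divide by $2\theta r$. ∎

## 5. Proof of Theorem B

By hypothesis,

$$
\kappa=\sup_{B_\rho^+(x_0)}\big(|U-u(x_0)|+|V-v(x_0)|\big)
$$

tends to $0$ with $\rho$. Take $\rho$ so small that $\kappa\le1$ and (1) holds on $(x_0-\rho,x_0+\rho)$. Constants $C$ below depend only on $m$ and on the supremum and Lipschitz constant of $P$ on the unit ball about $u(x_0)$.

Let $|x-x_0|<\rho/2$ and $r\le\rho/4$. Choose $\eta\in C_c^\infty(B_{2r}(x))$ with $0\le\eta\le1$, $\eta=1$ on $B_r(x)$ and $|\nabla\eta|\le C/r$. Since $\Lambda v=-u'$, equations (1) and (4) give

$$
\int_{\mathbb H}\nabla U\cdot\nabla\big(\eta P(U)(U-u(x_0))\big)+\int_{\mathbb H}\nabla V\cdot\nabla\big(\eta Q(U)(V-v(x_0))\big)=0 .
$$

By the Cauchy–Riemann equations and $P+Q=I$, the terms in which the derivative falls on the last factor add up to $\int\eta|F|^2$. The other terms are bounded by

$$
C\kappa\int\big(\eta|F|^2+|\nabla\eta||F|\big).
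$$

For small $\kappa$ we can absorb the first part, which leaves

$$
\int_{B_r^+(x)}|F|^2\le C\kappa\,\mu(x,2r). \tag{11}
$$

Now put $W=(P(U)+iQ(U))F$. Diagonalizing the symmetric matrix $P(U)$ shows that $|F|/\sqrt2\le|W|\le C|F|$. Since $F$ is holomorphic, $|\bar\partial W|\le C|F|^2$. Finally,

$$
\operatorname{Im}W=Q(U)U_x-P(U)U_y,
$$

so (10) follows from (1) and (4). The Lemma and (11) give

$$
\mu(x,\theta r)\le C(\theta+\kappa)\,\mu(x,2r).
$$

Given $\delta\in(0,1)$, choose $\theta$ with $2C\theta\le(\theta/2)^\delta$. Then choose $\rho$ so that also $\kappa\le\theta$. Iteration and (9) yield $\mu(x,r)\le C'r^\delta$ for $|x-x_0|<\rho/2$ and all $r>0$. Here $C'$ depends only on $\delta$, $\theta$, $\rho$ and $\|F\|_2$.

Thus $u$ and $v$ are $C^{0,\delta}$ near $x_0$. In particular, they are continuous on a fixed neighbourhood of $x_0$. Applying the argument at each point of that neighbourhood gives every exponent on any smaller compact interval. ∎

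## 6. Proof of Theorem C

We first prove Hölder continuity with exponent $1/8$ and then apply Section 5. Constants may depend on $m$, $L$ and $[u]$.

Put

$$
\mu(s)=\sup_x\mu(x,s),\qquad M(r)=\sup_{s>0}\ \min\{1,(r/s)^{1/4}\}\,\mu(s).
$$

By (9), $\mu$ is bounded and $\mu(s)\to0$ as $s\to0$. Hence $M$ is bounded and nondecreasing, and $M(r)\to0$ as $r\to0$.

### Step 1: the variance

Define

$$
\sigma(z)^2=\int|u(t)-U(z)|^2k_z(t)\,dt=\frac12\iint|u(t)-u(s)|^2k_z(t)k_z(s)\,dt\,ds .
$$

We claim that

$$
\sigma(x+iy)\le CM(y). \tag{12}
$$

Parseval's identity on the disc, transported to $\mathbb H$ by a Möbius map, gives the classical formula

$$
\sigma(z)^2=\frac1{2\pi}\int_{\mathbb H}\log\Big(1+\frac{4y\operatorname{Im}w}{|w-z|^2}\Big)|F(w)|^2\,d^2w .
$$

On $|w-z|\le y/2$ we have $|F|\le CM(y)/y$ by (9). This disc therefore contributes at most $CM(y)^2$.

For $k\ge0$, consider the part of $\mathbb H$ where $2^{k-1}y<|w-z|\le2^ky$. On this set:

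- the logarithm is at most $C4^{-k}\operatorname{Im}w/y$;
- $\operatorname{Im}w\,|F(w)|\le C2^{k/4}M(y)$, by (9);
- the integral of $|F|$ is at most $2^{k+1}y\,\mu(2^{k+1}y)\le C2^{5k/4}yM(y)$.

Its contribution is thus at most $C2^{-k/2}M(y)^2$. Summing over $k$ proves (12).

### Step 2: the normal part of $F$ is quadratically small

Let $p=P\circ u$, and let $\hat p$ be its Poisson extension. By (3),

$$
\int|p(s)-\hat p(z)|^2k_z(s)\,ds\le L^2\sigma(z)^2 .
$$

Together with $|\nabla k_z|=k_z/y$, this gives $y|\nabla\hat p|\le C\sigma$. By (12), it also shows that $\hat p(z)$ is uniformly close to the set of orthogonal projections when $y$ is small.

Fix a smooth, compactly supported map $\Pi$ of the symmetric matrices into themselves that retracts a neighbourhood of the set of orthogonal projections onto that set. Put

$$
T=\Pi(\hat p),\qquad N=I-T .
$$

Then $T$ is smooth, has trace $p$, and is projection-valued on some strip $0<y\le r_0$. Since $\Pi$ is Lipschitz and $\Pi(p)=p$,

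$$
\|\nabla T\|_{L^2(\mathbb H)}\le C,\qquad y|\nabla T|\le C\sigma,\qquad \int|T(z)-p(s)|^2k_z(s)\,ds\le C\sigma(z)^2. \tag{13}
$$

The second inequality in (3) gives

$$
|N(z)(u(t)-u(s))|\le L|u(t)-u(s)|^2+|T(z)-p(s)|\,|u(t)-u(s)|.
$$

Insert this into the identity

$$
\nabla U(z)=\iint(u(t)-u(s))\,\nabla k_z(t)\,k_z(s)\,dt\,ds .
$$

The Cauchy–Schwarz inequality and (13) yield

$$
|NF|\le C\sigma^2/y. \tag{14}
$$

Define the integrable function

$$
D(x)=\int_{\mathbb R}\frac{|u(t)-u(x)|^2}{|t-x|^2}\,dt+\int_0^\infty|\nabla T(x,y)|^2\,dy .
$$

We have $\sigma(z)^2\le\int|u(t)-u(x)|^2k_z(t)\,dt\le yD(x)$. So (12) and (14) give

$$
|NF|\le C\min\{D(x),\,M(r)^2/y\}\qquad(0<y\le r\le r_0). \tag{15}
$$

### Step 3: a frame from a linear ODE

Fix $x_0\in\mathbb R$ and $r\le r_0$. Define a smooth matrix field $A$ on $\mathbb R\times(0,r]$ by

$$
A(x_0,r)=T(x_0,r),\qquad A_x=T_xA\ \text{ on }\{y=r\},\qquad A_y=T_yA\ \text{ everywhere}.
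$$

Let a prime denote differentiation along the top line or along a vertical line. From $T^2=T$ we get $TT'=T'N$ and $TT'T=0$. Therefore $(NA)'=-T'(NA)$, so $NA=0$ everywhere.

It follows that $A^{\mathsf t}A'=A^{\mathsf t}TT'TA=0$, so $A^{\mathsf t}A\equiv T(x_0,r)$. Thus $A$ is a partial isometry into the range of $T$. Since $T$ has constant rank,

$$
TA=A,\qquad AA^{\mathsf t}=T .
$$

Put $\omega=A^{\mathsf t}A_x$, which vanishes on $\{y=r\}$. Differentiating $A=TA$ gives

$$
A_x=T_xA+A\omega,\qquad A_y=T_yA. \tag{16}
$$

Using $A^{\mathsf t}A_y=0$ and its $x$-derivative, we find

$$
\omega_y=A_y^{\mathsf t}A_x-A_x^{\mathsf t}A_y=A^{\mathsf t}(T_yT_x-T_xT_y)A .
$$

By (12) and (13), $\omega$ therefore satisfies the same bound as $NF$:

$$
|\omega(x,y)|\le C\int_y^r|\nabla T(x,t)|^2\,dt\le C\min\{D(x),\,M(r)^2/y\}. \tag{17}
$$

For nonnegative numbers $D$ and $M$,

$$
\int_0^\infty\min\{D,M^2/y\}^2\,dy=2DM^2 .
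$$

Hence (15) and (17) give the key estimate

$$
\|NF\|_{L^2(B_r^+(x_0))}+\|\omega\|_{L^2(B_r^+(x_0))}\le C\epsilon(r)M(r), \tag{18}
$$

where $\epsilon(r)^2=\sup_x\int_{x-r}^{x+r}D$. Since $D$ is integrable, $\epsilon(r)\to0$ as $r\to0$.

In particular, (16) shows that $A\in W^{1,2}\cap L^\infty(B_r^+(x_0))$.

### Step 4: decay

We apply the Lemma to $W=A^{\mathsf t}F$, which satisfies $|W|=|TF|$.

To check (10), let $\zeta\in C_c^\infty(B_r(x_0))$ be real and let $\xi\in\mathbb R^m$. The map $\Phi=\zeta A\xi$ is bounded, belongs to $W^{1,2}(\mathbb H)$, and satisfies $T\Phi=\Phi$. Its trace therefore satisfies $p\phi=\phi$. By (4) and the equation,

$$
\int\zeta\,\xi\cdot\operatorname{Im}W\,dx=-\int U_y\cdot\Phi\,dx\longrightarrow\langle\Lambda u,p\phi\rangle=0 .
$$

Next, $A^{\mathsf t}\nabla T=A^{\mathsf t}T\nabla T=A^{\mathsf t}(\nabla T)N$. Since $F$ is holomorphic, (16) gives

$$
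|\bar\partial W|\le C\big(|\nabla T|\,|NF|+|\omega|\,|F|\big).
$$

By (18), the $L^1$ norm of $\bar\partial W$ on $B_r^+(x_0)$ is at most $C\epsilon(r)M(r)$.

Now use $|F|\le|W|+|NF|$. Estimate the first term by the Lemma, and the second by Cauchy–Schwarz and (18). Taking the supremum over $x_0$ gives

$$
\mu(\theta r)\le\big(\theta+C\epsilon(r)\big)M(r).
$$

Take $\theta=1/16$, and decrease $r_0$ until $\theta+C\epsilon(r_0)\le1/2$. For $r\le r_0$ there are two cases in the supremum defining $M(\theta^2r)$:

- If $s\le\theta r$, then $\mu(s)\le\frac12M(s/\theta)\le\frac12M(r)$.
- If $s\ge\theta r$, then $(\theta^2r/s)^{1/4}\le\frac12\min\{1,(r/s)^{1/4}\}$.

Therefore $M(r/256)\le\frac12M(r)$. Since $M$ is bounded and nondecreasing, $\mu(r)\le M(r)\le C'r^{1/8}$ for all $r>0$, with $C'$ depending also on $r_0$. By Section 4, $U$ and $V$ are uniformly Hölder continuous on $\overline{\mathbb H}$.

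### Step 5: all exponents

The map $u$ is horizontal. Indeed, its difference quotients converge to $u'$ in $H^{-1/2}$, so (3) gives, for $\varphi\in C_c^\infty$,

$$
|\langle u',Q(u)\varphi\rangle|\le L\|\varphi\|_\infty\lim_{h\to0}\frac{\|u(\cdot+h)-u\|_2^2}{|h|}=0 .
$$

The limit vanishes by Plancherel's theorem and dominated convergence, since $|e^{ih\xi}-1|^2/|h|\le2|\xi|$.

Extend $P$ entry by entry to a bounded Lipschitz field of symmetric matrices on $\mathbb R^m$. Then $u$ solves (1), and Section 5 applies at every $x_0$. By Step 4, the radius $\rho$ there can be chosen independently of $x_0$.

Hence $\mu(r)\le C_\delta r^\delta$ for all $r>0$ and every $\delta\in(0,1)$. By Section 4, this proves Theorem C. ∎
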